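# Root-n and minimax-optimal goodness-of-fit tests for the functional linear model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a goodness-of-fit test for the functional linear model that has a standard normal null limit and detects local alternatives at the rate $n^{-1/2}$. It needs no smoothness of the slope, no rate for estimating the slope, and no eigenvalue, density or moment condition on the covariate. The errors may be heteroscedastic and need only two moments. For Gaussian covariates we also determine the minimax rate of testing against smooth functions of an unknown projection, and attain it adaptively with no logarithmic loss. For Brownian motion and a link of smoothness $s\ge1$, this rate is $\max\{n^{-s/(2s+1)},n^{-2/5}\}$.

## 1. The problem and previous results

Let $X$ take values in a separable Hilbert space $\mathbb H$, such as $L^2[0,1]$, and put $\xi=(1,X)\in\mathbb R\oplus\mathbb H$. From independent copies of $(X,Y)$ we test
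$$H_0:\quad Y=\langle\beta,\xi\rangle+U,\qquad E[U\mid X]=0,\qquad\text{for some }\beta=(a,b).$$

Patilea, Sánchez-Sellero and Saumard [1] gave a projection-based test with a standard normal null limit. They require an estimator with $\|\hat b-b\|=O_P(n^{-\rho})$ for some $\rho>3/8$, all moments of $U$, and regular densities for the projections of $X$. Their test detects a departure $r_n\delta(X)$ when
$$r_n^2nh^{1/2}/(p^{3/2}\log n)\to\infty\qquad\text{and}\qquad\|\hat b-b\|=o_P(r_n).$$
Here $h\to0$ is a bandwidth and $p\to\infty$ is a dimension.

The strongest later results that I know are these.

* Cuesta-Albertos et al. [2] use a root-$n$ randomly projected empirical process. Its weak convergence (their Theorem 3.3) assumes $E\|\hat b-b\|^4=O(n^{-2})$, eigenvalue conditions, and errors independent of $X$.
* Shi et al. [3] obtain a $\chi^2$ limit and the local rate $n^{-k/(2k+1)}$, where $k$ is a smoothness index. They assume a Sobolev slope and an exponential moment of $\|X\|$. The projection-averaging test [4] also assumes a Sobolev slope.
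* Escanciano [5] obtains root-$n$ local power for orthogonalized kernel tests with infinite-dimensional nuisance parameters; see also Sancetta [6]. The theory in [5] assumes finite-dimensional covariates and product-rate conditions on the nuisance estimators.
* Minimax testing rates are known for zero slope against functional *linear* alternatives [7], and for parametric nulls with finite-dimensional covariates [8, 9]. I know of no minimax rate for testing the functional linear model itself.

## 2. New results

### 2.1 A root-n test without regularity conditions

A tilde denotes division by $\|\xi\|=(1+\|X\|^2)^{1/2}$. Thus $\tilde\xi=\xi/\|\xi\|$, $\tilde Y=Y/\|\xi\|$, and so on. Fix an injective positive trace-class operator $Q$ on $\mathbb H$. With $\nu=N(0,Q)$, average over projections to get the kernel
$$\kappa(x,x')=\int\cos\langle\gamma,x-x'\rangle\,\nu(d\gamma)=e^{-\langle Q(x-x'),x-x'\rangle/2}.$$

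Split $2n$ observations into two halves, marked $'$ and $''$. In each half form the $n\times n$ matrix
$$R=\big(I+[\langle\tilde\xi_i,\tilde\xi_l\rangle]_{i,l}\big)^{-1}.$$
Define
$$w=R''\,[\kappa(X_i'',X_l')]_{i,l}\,R'\tilde Y',\qquad 
T_n=\frac{\sum_iw_i\tilde Y_i''}{\big(\sum_iw_i^2(R''\tilde Y'')_i^2\big)^{1/2}},$$
with $0/0=0$ and $x/0=\pm\infty$ otherwise. Reject when $|T_n|$ exceeds the normal quantile $z_{1-\alpha/2}$.

Let $\mathcal L$ be the closure in $L^2(P_X)$ of the functions $\langle\beta,\tilde\xi\rangle$. The law of $(X,U)$ is fixed and satisfies:

**(A1)** $E[U\mid X]=0$ and $0<E[U^2\mid X]\le C(1+\|X\|^2)$ a.s., for some unknown $C$.

**(A2)** $\mathcal L\ne L^2(P_X)$.

Call $\delta$ a *departure* if $\tilde\delta\in L^2(P_X)\setminus\mathcal L$. Condition (A2) says only that at least one departure exists.

**Theorem 1.** Assume (A1) and (A2). Let $Y=\langle\beta_n,\xi\rangle+r_n\delta(X)+U$, where $(\beta_n)$ is any bounded sequence, $r_n\ge0$, and $\delta$ is a departure.

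1. If $r_n=0$, then $T_n\Rightarrow N(0,1)$.
2. If $\sqrt n\,r_n\to c\in(0,\infty)$, the rejection probability converges to a limit strictly greater than $\alpha$.
3. If $\sqrt n\,r_n\to\infty$, then $T_n\to+\infty$ in probability.

Every $\delta$ with $E[\delta(X)\xi]=0$ and $0<E[\delta^2\|\xi\|^2]<\infty$ is a departure. Indeed, $\delta\|\xi\|$ is orthogonal to $\mathcal L$ but not to $\tilde\delta$. This covers all directions considered in [1] when $E\|X\|^4<\infty$, which [1] assumes for its principal-component estimator.

The rate $n^{-1/2}$ cannot be improved. If $\tilde U$ is standard normal and independent of $X$, the Kullback–Leibler divergence from the null is $nr_n^2E\tilde\delta^2$.

### 2.2 The minimax rate against projection alternatives

Theorem 1 concerns a fixed $\delta$. We now ask for power that is uniform over the projection and the link.

For $s\ge1$ put $q=\lceil s\rceil-1$. Let $\mathcal G_s$ be the Hölder ball of functions $g:\mathbb R\to\mathbb R$ with
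$$\max_{0\le j\le q}\|g^{(j)}\|_\infty\le1,\qquad |g^{(q)}(t)-g^{(q)}(t')|\le|t-t'|^{s-q}.$$
In both classes below, $Y=m(X)+U$ with $E[U\mid X]=0$ and $E[U^2\mid X]\le1$.

* **The null class $\mathcal N$.** The law of $X$ is arbitrary, and $m(X)=\langle\beta,\xi\rangle$ with $\|\beta\|\le1$.
* **The alternatives $\mathcal A_s(r)$.** Here $X\sim N(x_0,\Gamma)$ for fixed $x_0$ and $\Gamma\ne0$, and
$$m(X)=\langle\beta,\xi\rangle+g(\langle\gamma,X\rangle),\qquad \|\beta\|\le1,\quad\|\gamma\|\le1,\quad g\in\mathcal G_s.$$
The $L^2(P_X)$ distance from $m$ to the affine functions is at least $r$.

The common bound $1$ is a normalization of $Y$.

Let $\theta_1\ge\theta_2\ge\cdots$ be the eigenvalues of $\Gamma$, with eigenvectors $e_j$. Define
$$d(\epsilon)=\#\{j:\theta_j>\epsilon^2\},\qquad H(\epsilon)=\sum_j\log_+(\sqrt{\theta_j}/\epsilon),$$
$$\Psi(r)=d(r^{1/2})+H(r^{1/s})+\sqrt{r^{-1/s}H(r^{1/s})},\qquad 
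r_n^*=\inf\{r>0:nr^2\ge\Psi(r)\}.$$

**Theorem 2.** The scan test of Section 4 uses $3n$ observations and does not depend on $s$, $x_0$ or $\Gamma$.

(a) Its size over $\mathcal N$ is at most $n^{-1/2}+9n^{-2}$.

(b) If $r_n/r_n^*\to\infty$, its power tends to one uniformly over $\mathcal A_s(r_n)$.

(c) Suppose that $\theta_2>0$ and that $H(\epsilon)\le D\,H(2\epsilon)$ for some $D$ and all small $\epsilon$. If $r_n/r_n^*\to0$, then for every sequence of tests
$$\liminf_n\Big\{\sup_{\mathcal N}P(\text{reject})+\sup_{\mathcal A_s(r_n)}P(\text{accept})\Big\}\ge1.$$
This holds even if the law of $X$ is known and $U$ is standard normal.

The condition in (c) holds in each of the following cases.

| Spectrum | Order of $H(\epsilon)$ | Minimax rate $r_n^*$ |
|---|---|---|
| $\theta_j\asymp j^{-\tau}$, $\tau>1$ | $\epsilon^{-2/\tau}$ | $\max\{n^{-\frac{\tau}{2\tau+1}},\,n^{-\frac{s\tau}{2s\tau+2}},\,n^{-\frac{2s\tau}{4s\tau+\tau+2}}\}$ |
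| $\theta_j\asymp e^{-cj}$ | $\log^2(1/\epsilon)$ | $(\log n/n)^{2s/(4s+1)}$ |
| finite rank at least $2$ | $\log(1/\epsilon)$ | $(\sqrt{\log n}/n)^{2s/(4s+1)}$ |

For polynomial spectra the rate therefore stops improving at a finite smoothness. For Brownian motion ($\tau=2$) it equals $n^{-2/5}$ for every $s\ge2$.

**Combining the tests.** Reject if either the test of Theorem 1 or the scan test rejects. By (a), this has asymptotic level exactly $\alpha$ at every law in $\mathcal N$ satisfying (A1) and (A2). It has both power properties.

If no bound on $\|\beta\|$ or on the variance is known, run the scan test on $Y/\omega_n$, with $\omega_n\to\infty$ arbitrarily slowly. The level statement then holds for any $\beta$ and any bounded conditional variance, and the uniform rate becomes $\omega_nr_n^*$.

**Scope.** Both statistics differ from that of [1], whose null theorem does not need (A2). Theorem 2(b) and (c) concern Gaussian covariates and $s\ge1$. The scan test is not computationally efficient, whereas $T_n$ needs only two matrix inversions.

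**Borrowed ideas.** The ridge weights in $T_n$ are a form of the minimax balancing weights of Hirshberg and Wager [10]. Obtaining a normal limit by crossing two subsamples follows Kim and Ramdas [11]. The scan uses an exponential inequality of Catoni's type [12] and a Berger–Boos confidence set [13]. The lower bound uses Ingster's second-moment method [14].

## 3. Proof of Theorem 1

Define
$$\phi(x)=(\cos\langle\cdot,x\rangle,\sin\langle\cdot,x\rangle)\in L^2(\nu)^2.$$
Then $\|\phi\|=1$ and $\langle\phi(x),\phi(x')\rangle=\kappa(x,x')$. For $f\in L^2(P_X)$,
$$E[f(X)\phi(X)]=0\quad\Longrightarrow\quad f=0.\tag{1}$$
Indeed, the Fourier transform of $f\,dP_X$ is continuous and vanishes $\nu$-a.e. Since $\nu$ has full support, it vanishes everywhere.

Let $f^\perp$ be the projection of $f$ onto $\mathcal L^\perp$, and define $\phi^\perp$ coordinatewise. Work in one half of the sample, and put $\hat\phi_i=\sum_lR_{il}\phi(X_l)$.

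Let $\mathsf Z\beta=(\langle\beta,\tilde\xi_i\rangle)_{i\le n}$, $A=\mathsf Z^*\mathsf Z$ and $B=(I+A)^{-1}$. The singular value decomposition gives
$$0\preceq R\preceq I,\qquad R\mathsf Z=\mathsf ZB,\qquad I-R=\mathsf ZB\mathsf Z^*,\qquad\|R\mathsf Z\|\le\tfrac12 .$$

**Lemma 3.** Each of the following is $o_P(n)$:
$$\operatorname{tr}(I-R),\qquad\sum_i\|\hat\phi_i-\phi^\perp(X_i)\|^2,\qquad\sup_{\|\beta\|\le1}\Big\|\sum_i\langle\beta,\tilde\xi_i\rangle\hat\phi_i\Big\|^2 .$$

*Proof.* Let $\Sigma_0=E[\tilde\xi\otimes\tilde\xi]$. The closure of its range contains $\tilde\xi$ a.s., so we may take this closure as the ambient space. For $v=\Sigma_0u$,
$$\|B^{1/2}v\|\le n^{-1}\|B^{1/2}Au\|+\|(\Sigma_0-A/n)u\|.$$
The first term is at most $n^{-1}\langle u,Au\rangle^{1/2}\le\|u\|/\sqrt n$. The second has mean square at most $\|u\|^2/n$. Since $\|B\|\le1$, density gives $\|B^{1/2}v\|\to_P0$ for every $v$. Covering a compact set by finitely many small balls, we obtain
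$$\|B^{1/2}v_n\|\to_P0\quad\text{for every tight sequence of random vectors }v_n.\tag{2}$$

Taking $v_n=\tilde\xi_1$ gives $(I-R)_{11}\to_P0$. This entry lies in $[0,1]$, so exchangeability proves the first claim.

For scalar $f\in L^2(P_X)$, identify functions with their vectors of sample values and set
$$D_n(f)^2=n^{-1}\big(\|Rf-f^\perp\|^2+\|\mathsf Z^*Rf\|^2\big).$$
Then $D_n$ is a seminorm and $ED_n(f)^2\le5Ef^2$. We consider two cases.

* If $f=\langle u,\tilde\xi\rangle$, then $f^\perp=0$ and $D_n(f)^2\le2\|u\|^2/n$.
* If $f\perp\mathcal L$, then $E[f\tilde\xi]=0$. Hence $v_n=n^{-1/2}\mathsf Z^*f$ is tight, by the central limit theorem in Hilbert space. Since $(I-R)^2\preceq I-R$ and $B^2\preceq B$, we get $D_n(f)^2\le2\|B^{1/2}v_n\|^2$, which tends to zero in probability by (2).

Sums of such functions are dense, so $D_n(f)\to_P0$ for every $f\in L^2(P_X)$.

Apply this to the coordinates $\phi_j$ of $\phi$. The bound $E\sum_{j>J}D_n(\phi_j)^2\le5\sum_{j>J}E\phi_j^2$ shows that $\sum_jD_n(\phi_j)^2\to_P0$. The last two quantities in the lemma are at most $n\sum_jD_n(\phi_j)^2$. ∎

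Define
$$S=n^{-1/2}\sum_i\tilde Y_i\hat\phi_i,\qquad\hat\Omega=n^{-1}\sum_i(R\tilde Y)_i^2\,\hat\phi_i\otimes\hat\phi_i .$$
By symmetry of $R$,
$$T_n=\langle S',S''\rangle\big/\langle S',\hat\Omega''S'\rangle^{1/2}.$$
Put
$$\mu=E[\tilde\delta\phi^\perp]=E[\tilde\delta^\perp\phi],\qquad\Omega=E[\tilde U^2\phi^\perp\otimes\phi^\perp].$$
By (1), $\mu\ne0$. In particular $\phi^\perp\ne0$, so (A1) shows that $\Omega$ is a nonzero trace-class operator.

**The numerator.** By Lemma 3, the linear part of $\tilde Y$ contributes $o_P(1)$ to $S$. Given the covariates, $n^{-1/2}\sum_i\tilde U_i(\hat\phi_i-\phi^\perp(X_i))$ has mean square $o_P(1)$, by (A1) and Lemma 3. Also $n^{-1}\sum_i\tilde\delta(X_i)\hat\phi_i\to_P\mu$, by Cauchy–Schwarz and the law of large numbers. Therefore
$$S=n^{-1/2}\sum_i\tilde U_i\phi^\perp(X_i)+\sqrt n\,r_n(\mu+o_P(1))+o_P(1).\tag{3}$$

**The denominator.** Write
$$R\tilde Y=\tilde U+\varepsilon+r_nR\tilde\delta,\qquad\varepsilon=R\mathsf Z\beta_n-(I-R)\tilde U.$$
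The numbers $p_i=E[\varepsilon_i^2\mid X_1,\dots,X_n]$ satisfy
$$p_i\le(R\mathsf Z\beta_n)_i^2+C(I-R)_{ii}.$$
They are uniformly bounded, and their average is $o_P(1)$.

It follows that $n^{-1}\sum_ip_i\|\hat\phi_i\|^2\to_P0$. To see this, replace $\hat\phi_i$ by $\phi^\perp(X_i)$ using Lemma 3, and truncate the integrable variable $\|\phi^\perp\|^2$. Using (A1) and Lemma 3 once more,
$$n^{-1}\sum_i\|(\tilde U_i+\varepsilon_i)\hat\phi_i-\tilde U_i\phi^\perp(X_i)\|^2\to_P0.\tag{4}$$
Lemma 3 and integrability of $\|\phi^\perp\|^2$ also give $\max_i\|\hat\phi_i\|^2=o_P(n)$. Hence
$$n^{-1}\sum_ir_n^2(R\tilde\delta)_i^2\|\hat\phi_i\|^2=o_P(nr_n^2).\tag{5}$$

**Conclusion.** Suppose $\sqrt n\,r_n\to c\in[0,\infty)$. By (4), (5) and the law of large numbers, $\hat\Omega\to_P\Omega$ in trace norm. By (3), $S\Rightarrow W\sim N(c\mu,\Omega)$. Since $\Omega\neq0$, we have $\langle W,\Omega W\rangle>0$ a.s. Independence of the two halves gives
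$$T_n\Rightarrow N+c\,\frac{\langle W,\mu\rangle}{\langle W,\Omega W\rangle^{1/2}},$$
where $N$ is standard normal and independent of $W$. This proves part 1.

If $c>0$, the Gaussian variable $\langle W,\mu\rangle$ has nonzero mean, so it is nonzero a.s. Every nonzero shift increases $P(|N|>z_{1-\alpha/2})$. This proves part 2.

If $\sqrt n\,r_n\to\infty$, then $S/(\sqrt n\,r_n)\to_P\mu$ in both halves, while (4) and (5) give $\operatorname{tr}\hat\Omega=o_P(nr_n^2)$. This proves part 3. ∎

## 4. The scan test and its size

Split the data into parts $I_0,I_1,I_2$, each of size $n\ge2$. Write $\|v\|_\Gamma^2=\langle v,\Gamma v\rangle$. Let $\varphi$ be the standard normal density, and put $\ell=3\sqrt{\log n}$.

**Directions.** Let $\hat\Gamma$ be the unbiased sample covariance of $X$ on $I_0$. Let $\mathcal C(\eta,k)$ be a subset of
$$\{\gamma:\|\gamma\|\le1,\ \|\gamma\|_{\hat\Gamma}<k\eta\}$$
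that is both $\eta$-separated and an $\eta$-cover in the seminorm $\|\cdot\|_{\hat\Gamma}$. Greedy selection from a fixed countable dense set gives a finite, measurable choice.

**Links.** Cut $[-\ell,\ell]$ into cells at those points $\pm\log(k/i)$, $1\le i\le k$, that lie in it. Let $V_0\subset L^2(\varphi)$ consist of the functions that are polynomials of degree at most $p$ on each cell and vanish outside $[-\ell,\ell]$. Let $V$ be the subspace of $V_0$ orthogonal to $1$ and $z$. Let $K$ be the kernel of the orthogonal projection $P_V$ in $L^2(\varphi)$.

**Statistics.** An index $j=(\eta,k,p,\gamma,u_0,u_1,\lambda)$ ranges over
$$1/\eta,\ k,\ p,\ 1/\lambda\in\{1,\dots,n\},\qquad\gamma\in\mathcal C(\eta,k),\qquad u_0,u_1\in n^{-1}\mathbb Z\cap[-n,n].$$
Put $z_j(x)=u_0+u_1\langle\gamma,x\rangle$ and $U_i(\beta)=Y_i-\langle\beta,\xi_i\rangle$. Define
$$\hat f_j(z)=\frac1n\sum_{i\in I_1}Y_iK(z,z_j(X_i)),\qquad w_{ji}=\lambda\hat f_j(z_j(X_i)),$$
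$$\Lambda_j(\beta)=\sum_{i\in I_2}\Big\{w_{ji}U_i(\beta)-\tfrac12w_{ji}^2\big(U_i(\beta)^2+1\big)\Big\},\qquad\Delta_j=\log|\mathcal C(\eta,k)|+10\log n,$$
$$\mathcal B=\Big\{\beta:\|\beta\|\le1,\ \Big\|\sum_{i\in I_2}U_i(\beta)\xi_i\Big\|^2\le\sqrt n\sum_{i\in I_2}\|\xi_i\|^2\Big\}.$$
The scan test rejects if $\inf_{\beta\in\mathcal B}\Lambda_j(\beta)>\Delta_j$ for some $j$, where $\inf\emptyset=+\infty$.

**Proof of Theorem 2(a).** Let $\beta$ be the true parameter. Condition on $I_0$, $I_1$ and all covariates. Markov's inequality gives $P(\beta\notin\mathcal B)\le n^{-1/2}$.

For all real $x$,
$$e^{x-x^2/2}\le1+x+x^2/2.$$
For $x\le0$ this follows from $e^x\le1+x+x^2/2$, and for $x\ge0$ from $\log(1+x)\ge x-x^2/2$. Hence $Ee^{wU-w^2U^2/2}\le1+w^2/2\le e^{w^2/2}$, and so $Ee^{\Lambda_j(\beta)}\le1$. A union bound gives
$$P\big(\Lambda_j(\beta)>\Delta_j\text{ for some }j\big)\le\sum_je^{-\Delta_j}\le n^4(2n^2+1)^2n^{-10}\le9n^{-2}.\qquad∎$$

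## 5. Proof of Theorem 2(b)

We use two published inequalities.

**(F1)** [15] Let $\hat\Sigma$ be the empirical covariance of $N$ independent centered Gaussian vectors with covariance $\Sigma$. Then
$$E\|\hat\Sigma-\Sigma\|\le C\big(\sqrt{\|\Sigma\|\operatorname{tr}\Sigma/N}+\operatorname{tr}\Sigma/N\big).$$

**(F2)** [16] Under any log-concave probability law, a polynomial $f$ of degree at most $p$ satisfies $\|f\|_4\le C_p\|f\|_2$.

We also use the Gaussian Poincaré inequality and Hermite expansions. If $(Z,Z')$ is a standard Gaussian pair with correlation $\rho$, the operator $O_\rho f(z)=E[f(Z)\mid Z'=z]$ multiplies the $l$-th Hermite coefficient by $\rho^l$. Norms of functions on $\mathbb R$ are taken with respect to $\varphi$. Constants may depend on $s$, $x_0$ and $\Gamma$.

Since $d(\epsilon)$ and $H(\epsilon)$ are at most $\operatorname{tr}\Gamma/\epsilon^2$, we have $\Psi(r)\le Cr^{-2}$ for $r\le1$. Also $\Psi$ is nonincreasing, and $H(\epsilon)\ge\log(\sqrt{\theta_1}/\epsilon)$. For large $n$ it follows that
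$$r_n^*\le Cn^{-1/4},\qquad4n(r_n^*)^2\ge\Psi(2r_n^*)\ge cn^{1/(8s)}.\tag{6}$$
Monotonicity also gives $r_N^*\le r_n^*\le\sqrt{N/n}\,r_N^*$ for $N\ge n$. Thus constant factors in the sample size do not matter.

Take any sequence of alternatives whose actual distances $r$ satisfy $r/r_n^*\to\infty$. Note that $r\le1$. It suffices to find one index that rejects with probability tending to one.

### Step 1. The form of the alternative

Let $\sigma=\|\gamma\|_\Gamma$, $Z=\langle\gamma,X-x_0\rangle/\sigma$ and $G(z)=g(\langle\gamma,x_0\rangle+\sigma z)$. Put
$$\psi(z)=G(z)-EG(Z)-zE[ZG(Z)].$$
Gaussian integration by parts gives $|E[ZG(Z)]|\le\sigma$. Since $E[\xi\mid Z]$ is affine in $Z$,
$$m(X)=\langle\beta_0,\xi\rangle+\psi(Z),\qquad\|\beta_0\|\le C,\qquad E[\psi(Z)\xi]=0,\qquad\|\psi\|_2=r.$$
The function $\psi$ is $2\sigma$-Lipschitz and satisfies $|\psi(z)|\le C(1+|z|)$. Its $q$-th derivative is $(s-q)$-Hölder with constant $2\sigma^s$. Taylor's formula for $G$, and the Poincaré inequality for $\psi^2$, give respectively
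$$r\le C\sigma^{\min(s,2)},\qquad\|\psi\|_4^4\le r^4+16\sigma^2r^2\le Cr^2.\tag{7}$$

### Step 2. The net

Let $A_0$ be a large constant, to be fixed in Step 4. Choose
$$\eta=\big\lceil A_0/\min(\sigma,r^{1/s})\big\rceil^{-1},\qquad k=\lceil2\sigma/\eta\rceil,\qquad p=\lceil s\rceil.$$
By (7), $\eta\ge cr$. Hence $n\eta^2\to\infty$ by (6), and these values are admissible for large $n$.

The matrix $\hat\Gamma$ has the law of the empirical covariance of $n-1$ centered Gaussian vectors. Apply (F1) to $(\Gamma+\eta^2/16)^{-1/2}(X-x_0)$, whose covariance has norm at most $1$ and trace $o(n)$. With probability tending to one, all $v$ with $\|v\|\le2$ satisfy
$$\|v\|_{\hat\Gamma}^2\le2\|v\|_\Gamma^2+\eta^2/4,\qquad\|v\|_\Gamma^2\le2\|v\|_{\hat\Gamma}^2+\eta^2/4.\tag{8}$$
Condition on a sample $I_0$ for which (8) holds. All later bounds are uniform over such samples. We have $\|\gamma\|_{\hat\Gamma}<2\sigma\le k\eta$, so some $\gamma'\in\mathcal C(\eta,k)$ satisfies
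$$\|\gamma-\gamma'\|_\Gamma\le3\eta/2.\tag{9}$$

To count the net, put $\epsilon=\eta/8$ and map $v$ to $(\sqrt{\theta_j}\langle v,e_j\rangle)_{j\le d(\epsilon)}$. By (8), distinct net points have squared $\Gamma$-distance at least $3\eta^2/8$. The discarded coordinates account for at most $\eta^2/16$ of this. So the balls of radius $\epsilon$ around the images are disjoint.

These balls lie in the ellipsoid with semi-axes $2\sqrt{\theta_j}$, and also in the ball of radius $17k\epsilon$. Compare volumes, and use
$$H(\epsilon)+d(\epsilon)\log2\le H(\epsilon/2).\tag{10}$$
This gives
$$\log|\mathcal C(\eta,k)|\le\min\{H(\eta/16),\ d(\eta/8)\log(17k)\}.$$

Write $\Delta$ for the corresponding threshold, and put $r_0=2r_n^*=o(r)$. By (6), $\log n\le CH(r_0^{1/s})$. For large $n$ there are two cases.

* If $\sigma\ge r^{1/s}$, then $\eta\asymp r^{1/s}$. Hence $k\le Cr_0^{-1/s}$ and $\Delta\le CH(r_0^{1/s})$.
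* If $\sigma<r^{1/s}$, then $k\le C$, and $\eta\ge cr^{1/\min(s,2)}$ by (7). Hence $\Delta\le Cd(r_0^{1/2})+CH(r_0^{1/s})$, where we use (10) if $s<2$.

In both cases,
$$\Delta+\sqrt{k\Delta}\le C\Psi(r_0)=o(nr^2).\tag{11}$$

### Step 3. Reduction to exact standardization

Let $Z'$ be the standardization of $\langle\gamma',X\rangle$. By (9), $\|\gamma'\|_\Gamma\ge\sigma/2\gg n^{-1/2}$. So the grid contains $u_0,u_1$ with
$$z_j(X)=u_0+u_1\langle\gamma',X\rangle=a_0+a_1Z',\qquad|a_0|+|a_1-1|\le C/n.$$
Write $X=x_0+hZ'+X^\perp$, where $X^\perp$ is independent of $Z'$ and $\|h\|\le\sqrt{\theta_1}$. Define
$$X^*=x_0+h(Z'-a_0)/a_1+X^\perp.$$
Then $X^*$ is Gaussian, and $z_j(X^*)$ is exactly standard normal.

The Kullback–Leibler divergence between the laws of $X^*$ and $X$ is $O(n^{-2})$. Replace $X$ by $X^*$ on $I_1\cup I_2$, keeping the conditional law of $Y$ given the covariate. By Pinsker's inequality, this changes the rejection probability by $o(1)$.

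Variances of linear functionals change by a factor $1+O(1/n)$. Moreover, $X^*$ is an invertible affine image of $X$, and $m$ is Lipschitz. So the distance $r$ changes by $O(1/n)=o(r)$.

From now on we use the new law, and $\sigma,r,\psi,\beta_0,Z$ refer to it. Step 1 and (11) remain valid. The variable $Z'=z_j(X)$ is standard normal, and by (9) its correlation $\rho$ with $Z$ satisfies
$$1-\rho^2\le4\eta^2/\sigma^2.$$

### Step 4. The signal survives

Put $\bar\psi=O_\rho\psi$ and $\bar f=P_V\bar\psi$. We claim that, for large $A_0$ and $n$,
$$r/2\le\|\bar f\|_2\le r,\qquad\|\bar f\|_4^4\le Cr^2.\tag{12}$$
In this step the constants do not depend on $A_0$.

Let $N=\lfloor\sigma^2/(8\eta^2)\rfloor$, which exceeds $2q+1$ if $A_0$ is large. Let $\psi_l$ be the orthonormal Hermite coefficients of $\psi$. For a standard Gaussian pair $(Z_1,Z_2)$ with correlation $1-1/N$,
$$2\sum_{l\ge q}\frac{l!}{(l-q)!}\psi_l^2\big\{1-(1-1/N)^{l-q}\big\}=E\big(\psi^{(q)}(Z_1)-\psi^{(q)}(Z_2)\big)^2\le4\sigma^{2s}(2/N)^{s-q}.$$
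For $l>N$, the coefficient of $\psi_l^2$ on the left is at least $cN^q$. Therefore
$$\sum_{l>N}\psi_l^2\le C(\sigma^2/N)^s\le C\eta^{2s}.$$
For $l\le N$ we have $\rho^{2l}\ge1-N(1-\rho^2)\ge1/2$. Thus
$$\|\bar\psi\|_2^2\ge\tfrac12(r^2-C\eta^{2s}).\tag{13}$$

The function $\bar\psi$ inherits the Hölder bound and the linear growth of $\psi$, and it is orthogonal to $1$ and $z$. Let $z_0$ be the endpoint of a cell nearest to zero. For $z$ in that cell, $e^{-|z_0|}-e^{-|z|}\le1/k$, so $|z-z_0|\le e^{|z|}/k$. The Taylor polynomial of $\bar\psi$ at $z_0$ therefore has error at most $2(\sigma/k)^se^{s|z|}$. Outside $[-\ell,\ell]$, the $L^2$ norm of $\bar\psi$ is $O(n^{-2})$. Consequently,
$$\|\bar\psi-P_{V_0}\bar\psi\|_2\le C\eta^s+Cn^{-2}.$$

The operator $P_{V_0}-P_V$ projects onto the span of $1_{[-\ell,\ell]}$ and $z1_{[-\ell,\ell]}$. Since $\bar\psi$ is orthogonal to $1$ and $z$, its image has norm $O(n^{-2})$. Also $\eta^s\le2A_0^{-s}r$. Together with (13), this gives the first part of (12) once $A_0$ is large enough.

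Applying (F2) to the Gaussian law conditioned on each cell shows that $P_{V_0}$ is bounded on $L^4$, uniformly in $k$ and $n$. The rank-two operator $P_{V_0}-P_V$ is also uniformly bounded on $L^4$, and $O_\rho$ is a contraction. The second part of (12) now follows from (7).

### Step 5. The sample $I_1$

Write $\hat f=\hat f_j$ and $v_n=r^2+k/n$. By Gaussianity, $E[Y\mid Z'=z]$ is $\bar\psi(z)$ plus an affine function. Hence $E\hat f=\bar f$. Also $E[Y^2\mid Z'=z]\le C(1+z^2)$.

Using the symmetry of $K$, the inequality $2xy\le x^2+y^2$, and $\int K(z,y)^2\varphi(y)\,dy=K(z,z)$, we get
$$\begin{aligned}\int\operatorname{Var}\hat f(z)\,(1+z^2)\varphi(z)\,dz&\le\frac Cn\iint K(z,y)^2(1+y^2)(1+z^2)\varphi(y)\varphi(z)\,dy\,dz\\&\le\frac Cn\int K(z,z)(1+z^2)^2\varphi(z)\,dz.\end{aligned}$$
Since $V\subset V_0$, the integral of $K(z,z)\varphi(z)$ over any cell is at most $p+1$. Moreover, $\sum_{i\le k}\log^4(k/i)\le Ck$. So the last display is at most $C(k+\ell^4)/n$, which is at most $Cv_n$ by (6).

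Cauchy–Schwarz, (7) and (12) give $E[\bar f(Z')^2\psi(Z)^2]\le Cr^2$. Thus, for an observation independent of $I_1$,
$$E\big[\hat f(Z')^2(1+\psi(Z)^2)\big]\le Cv_n.\tag{14}$$

Finally, $\langle\hat f,\bar\psi\rangle=n^{-1}\sum_{I_1}Y_i\bar f(Z_i')$ has mean $\|\bar f\|_2^2$ and variance at most $C\ell^2r^2/n=o(r^4)$. Hence
$$\langle\hat f,\bar\psi\rangle\ge r^2\big(1/4-o_P(1)\big).\tag{15}$$

### Step 6. The sample $I_2$

All sums are now over $I_2$. Put $f_i=\hat f(Z_i')$, and recall that
$$U_i(\beta)=U_i+\psi(Z_i)+\langle\beta_0-\beta,\xi_i\rangle.$$

*The linear term.* Since $\hat f\in V$ and $E[\xi\mid Z']$ is affine, $E[f_i\xi_i\mid I_1]=0$. On $|Z'|\le\ell$ we have $E[\|\xi\|^2\mid Z']\le C\ell^2$. Chebyshev's inequality and (14) give, uniformly in $\|\beta\|\le1$,
$$\sum f_iU_i(\beta)=n\langle\hat f,\bar\psi\rangle+O_P(\ell\sqrt{nv_n}).\tag{16}$$

*The quadratic term.* Let $\Sigma=E[\xi\otimes\xi]$. Both $n^{-1}\sum U_i(\beta_0)\xi_i$ and $n^{-1}\sum\xi_i\otimes\xi_i-\Sigma$ have norm $O_P(n^{-1/2})$. The definition of $\mathcal B$ therefore gives $\|\Sigma(\beta_0-\beta)\|=O_P(n^{-1/4})$, uniformly in $\beta\in\mathcal B$. Since $\|\beta_0-\beta\|\le C$,
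$$\|\Sigma^{1/2}(\beta_0-\beta)\|=O_P(n^{-1/8}).$$
The vector $\xi^\perp=\xi-E[\xi\mid Z']$ is independent of $Z'$. For every $v$,
$$|\langle v,\xi\rangle|\le(1+|Z'|)\|\Sigma^{1/2}v\|+\|v\|\,\|\xi^\perp\|.$$
Now $f_i=0$ unless $|Z_i'|\le\ell$, and $\ell n^{-1/8}\to0$. So by (14), uniformly in $\beta\in\mathcal B$,
$$\sum f_i^2\big(U_i(\beta)^2+1\big)\le O_P(1)\sum f_i^2\big(1+U_i^2+\psi(Z_i)^2+\|\xi_i^\perp\|^2\big)=O_P(nv_n).\tag{17}$$

*Conclusion.* By (11), $\Delta=o(nr^4/v_n)$. Choose $\lambda=\lceil\sqrt{nv_n/\Delta}\,\rceil^{-1}$, which is admissible and has order $\sqrt{\Delta/(nv_n)}$. Since $\ell^2\le\Delta$, (15)–(17) give
$$\inf_{\beta\in\mathcal B}\Lambda_j(\beta)\ge(c-o_P(1))\sqrt{\Delta\,nr^4/v_n}-O_P(\Delta).$$
This exceeds $\Delta$ with probability tending to one. ∎

## 6. Proof of Theorem 2(c)

We may use $n$ observations, by the remark after (6). Translating the links, we may take $x_0=0$. Let $U\sim N(0,1)$ be independent of $X$.

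We compare $m=0$ with a mixture of alternatives $m=\delta$. Write $r=r_n$. Each $\delta$ below is orthogonal to the affine functions and satisfies
$$E\delta^2=r^2,\qquad|\delta|\le1,\qquad E\delta^4\le Cr^4.$$
By (6), $nr^4\to0$. Let $\delta,\delta'$ be independent draws from the prior. Using $e^x\le1+x+x^2$ for $|x|\le1$, the $\chi^2$ divergence of the mixture from the null satisfies
$$1+\chi^2=E_{\delta,\delta'}\big(E_Xe^{\delta(X)\delta'(X)}\big)^n\le(1+o(1))\,E_{\delta,\delta'}e^{n\langle\delta,\delta'\rangle}.\tag{18}$$
The inner product is that of $L^2(P_X)$. It suffices to show that the last expectation is at most $1+o(1)$, since the total variation distance then tends to zero.

Put $r_0=r_n^*/2$. Then $nr_0^2<\Psi(r_0)$, so $nr^2=o(\Psi(r_0))$. Passing to subsequences, one of the following two cases holds.

### Case 1: $nr^2=o(d(\epsilon))$, where $\epsilon=r_0^{1/2}$

Write $d=d(\epsilon)$. Draw $v$ uniformly from $\{\pm d^{-1/2}\}^d$, and put
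$$\gamma=\epsilon\sum_{j\le d}v_j\theta_j^{-1/2}e_j.$$
Then $\|\gamma\|\le1$ and $\langle\gamma,X\rangle=\epsilon Z$, with $Z$ standard normal. Let
$$\delta(X)=c_n\big(\cos\langle\gamma,X\rangle-e^{-\epsilon^2/2}\big).$$
With $\rho=\langle v,v'\rangle$,
$$\langle\delta,\delta'\rangle=c_n^2e^{-\epsilon^2}\big(\cosh(\epsilon^2\rho)-1\big).$$
Choose $c_n$ so that $E\delta^2=r^2$. Then $c_n\asymp r/r_0\to0$, so the alternative belongs to $\mathcal A_s(r)$ for large $n$. Also $|\delta|\le Cr(1+Z^2)$. As $\delta$ is centered and even, it is orthogonal to the affine functions.

The power series of $\cosh$ gives $\langle\delta,\delta'\rangle\le r^2\rho^2$. Since $Ee^{t\rho}\le e^{t^2/(2d)}$, averaging over $t\sim N(0,2nr^2)$ yields
$$Ee^{nr^2\rho^2}\le(1-2nr^2/d)^{-1/2}\to1.$$

### Case 2: $nr^2=o\big(H(\epsilon)+\sqrt{kH(\epsilon)}\big)$, where $\epsilon=r_0^{1/s}$ and $k=\lceil1/\epsilon\rceil$

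**A multiscale prior on directions.** Since $\theta_2>0$, we can fix $\epsilon_0<\sqrt{\theta_2}$ so that, for all $x\le\epsilon_0$,
$$H(x)\le DH(2x),\qquad\sum_{j\ge2}\log_+(\sqrt{\theta_j}/x)\ge H(x)/3.$$
Let $I=\max\{i:4^i\epsilon\le\epsilon_0\}$. For $1\le i\le I$, independently draw $u_i$ uniformly from the unit ball of
$$\operatorname{span}\{e_j:j\ge2,\ \theta_j>(4^i\epsilon)^2\}.$$
Put $u=\sum_{i\le I}2^{-i}u_i$ and $\gamma=(e_1+u)/2$. Then $\|\gamma\|\le1$ and $\theta_1/4\le\|\gamma\|_\Gamma^2\le\theta_1$.

For two independent draws, let $t=\|u-u'\|_\Gamma/\epsilon$. Condition on everything except $u_i$. The event $t\le2^i$ then confines $u_i$ to an ellipsoid with semi-axes $4^i\epsilon/\sqrt{\theta_j}$. Comparing volumes,
$$P(t\le2^i)\le e^{-H(4^i\epsilon)/3}\le e^{-h_i},\qquad h_i=D^{-2i}H(\epsilon)/3.\tag{19}$$

Let $Z,Z'$ be the standardizations of $\langle\gamma,X\rangle$ and $\langle\gamma',X\rangle$, with correlation $\rho$. For every real $x$,
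$$\|u-u'\|_\Gamma^2\le2\|u-xu'\|_\Gamma^2+2\theta_1(1-x)^2=8\|\gamma-x\gamma'\|_\Gamma^2.$$
Minimizing over $x$ gives
$$1-\rho^2\ge\epsilon^2t^2/(8\theta_1).\tag{20}$$

**The links.** Fix an integer $J\ge2$ with $2^J\ge2D^2$, and a nonzero smooth function $F$ with compact support in $(0,1)$. Define
$$b_l(z)=c_l\sqrt k\,F^{(J)}(kz-l+1)/\varphi(z),\qquad1\le l\le k,$$
where $c_l\asymp1$ is chosen so that $\|b_l\|_2=1$. These functions are orthonormal, and they are orthogonal to $1$ and $z$.

With independent uniform signs $\omega_l$, put
$$\delta(X)=rk^{-1/2}\sum_l\omega_lb_l(Z).$$
Then $E\delta^2=r^2$ and $|\delta|\le Cr$. The link has Hölder norm at most $Crk^s\le C'r/r_0\to0$. So the alternative belongs to $\mathcal A_s(r)$ for large $n$.

**Decorrelation.** Let $M_{ll'}=E[b_l(Z)b_{l'}(Z')]$. By Cauchy–Schwarz, the operator norm of $M$ is at most $1$.

Take unit vectors $f,h$ in the span of the $b_l$. We can write $f\varphi=G^{(J)}$, where $G$ is supported in $[0,1]$ and $\|G/\varphi\|_2\le Ck^{-J}$. For $|\rho|<1$, integration by parts and the Hermite expansion give
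$$|E[f(Z)h(Z')]|\le Ck^{-J}\|(O_\rho h)^{(J)}\|_2\le Ck^{-J}\sup_l\big(l^J\rho^{2l}\big)^{1/2}\le Ck^{-J}(1-\rho^2)^{-J/2}.$$
By (20), $\|M\|\le C\min(1,t^{-J})$.

**Averaging over the signs.** We have $n\langle\delta,\delta'\rangle=nr^2\omega^\top M\omega'/k$. Put $x=nr^2\|M\|$. The trivial bound and Hoeffding's lemma give
$$E_{\omega,\omega'}e^{n\langle\delta,\delta'\rangle}\le\exp\min\{x,\ x^2/(2k)\}.$$
Use the first bound if $H(\epsilon)\ge k$, and the second otherwise. The assumption of Case 2 then gives, for a deterministic sequence $a_n\to0$,
$$E_{\omega,\omega'}e^{n\langle\delta,\delta'\rangle}\le e^W,\qquad W=a_nH(\epsilon)\min(1,t^{-J}).$$

**Averaging over the directions.** Let $E_1=\{t\le2\}$ and $E_i=\{2^{i-1}<t\le2^i\}$ for $2\le i\le I$. By the choice of $J$, we have $W\le Ca_n2^{-i}h_i$ on $E_i$.

Convexity gives $e^{-h}(e^{ah}-1)\le a$ for $a\in[0,1]$ and $h\ge0$. So by (19), for large $n$,
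$$E[(e^W-1)1_{E_i}]\le Ca_n2^{-i}.$$
On the remaining event $t>2^I$,
$$W\le a_nD^{-2I}H(\epsilon)\le a_nH(4^I\epsilon)\le a_nH(\epsilon_0/4).$$
Summing gives $Ee^W\le1+O(a_n)$. With (18), this completes the proof. ∎
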